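\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Negative curvature operator and averaging over ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Lee and Streets on compact Hermitian manifolds with nonpositive Chern curvature operator. No nonlinear partial differential equation is solved. The pluriclosed flow and its regularity theory are replaced by repeated averaging over small complex ellipsoids, controlled by the mean value property of holomorphic functions.
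\end{abstract}


\maketitle

\section{Introduction}

The passage from negative curvature to positivity of the canonical bundle has usually been made by solving a nonlinear equation. Wu and Yau \cite{WY} used complex Monge--Amp\`ere equations to show that a projective manifold carrying a K\"ahler metric of negative holomorphic sectional curvature has ample canonical bundle. Tosatti and Yang \cite{TY} extended this to compact K\"ahler manifolds, and Yang and Zheng \cite{YZ} allowed the curved metric to be Hermitian, with negative real bisectional curvature (see \cite{Tang,Wan} for recent improvements). Lee and Streets \cite{LS} reached manifolds not known to be K\"ahler by means of the pluriclosed flow \cite{ST}. Their argument rests on the regularity theory of that flow \cite{Streets} (see also \cite{GFJS}), followed by theorems of Demailly--P\u aun \cite{DP} and Chiose \cite{Chiose}, and then by \cite{YZ}.

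A second approach, through extremal holomorphic discs, appeared this year \cite{OpenAI,LSWZ,QT1}. It led Qin and Tian \cite{QT2} to the ampleness of the canonical bundle of every compact hyperbolic manifold, which goes well beyond the negatively curved case. Their proof combines a variational theory of discs with a Hermitian Monge--Amp\`ere equation, holomorphic Morse inequalities and results from the minimal model program. These works assume that the manifold is either hyperbolic or K\"ahler, and so do not cover the nonpositive case below.

Our purpose is to prove the whole Lee--Streets theorem by more elementary means. Let $(M^{2n},J,h)$ be a compact connected Hermitian manifold with Chern curvature $R$. We assume that for some $\kappa\geq0$,
\begin{equation}\label{f:curv}
R_{j\bar k a\bar b}\,\xi^{j\bar k}\xi^{a\bar b}\leq-\kappa\,(\tr_h\xi)^2
\qquad\text{for all Hermitian }\xi\geq0 .
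\end{equation}
This is nonpositive real bisectional curvature, and negative if $\kappa>0$. It holds when the curvature operator is nonpositive, respectively negative.

\begin{thm}[Lee--Streets]\label{t:main}
Under \eqref{f:curv}, at least one of the following is true.
\begin{enumerate}
\item $M$ carries a nonzero positive $dd^c$-exact current of bidimension $(1,1)$.
\item $K_M\cdot\Sigma\geq0$ for every curve $\Sigma\subset M$. If $\kappa>0$, then $K_M$ is ample, and in particular $M$ is K\"ahler.
\end{enumerate}
When $n=2$, alternative \emph{(2)} always holds.
\end{thm}

The proof iterates one operation. We write a pluriclosed metric locally as the $(1,1)$ part of a closed form, average this form over all small complex ellipsoids, and take a symplectic reduction by $U(n)$, which selects one ellipsoid at each point. The cohomology class moves by a small multiple of $c_1(K_M)$. For a K\"ahler potential $u$ on $\C^n$ the operation is
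\[
u(x)\longmapsto\min_{A}\big(\text{mean of $u$ over $x+AB$}-\tau\log|\det A|^2\big),
\]
where $B$ is the unit ball and $A$ is a matrix. Formally this is one time step of the K\"ahler--Ricci flow, but we neither prove nor need convergence to a flow. No derivative of the metric is ever estimated. The errors are bounded by the oscillation of the metric on the ellipsoid, and averaging gains the square of that oscillation.

Several ingredients are borrowed. Averaging along a fibrewise holomorphic exponential map, followed by Kiselman's minimum principle \cite{Kiselman}, is Demailly's method of regularizing currents \cite{Demailly}; here its scalar parameter becomes a matrix. Tolman and Watts \cite{TW} reduce taming forms by circle actions, the change of class is that of Duistermaat and Heckman \cite{DH}, and K\"ahler reduction is related to geometric flows in \cite{ADL}. The form $G$ below is the generalized metric of \cite{Streets,GFJS}. The plan of bounding $\tr_gh$, and then a one-form potential so as to obtain a K\"ahler current, is that of \cite{LS}.

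Apart from textbook facts we use three classical results about a compact complex manifold $M$. None of them concerns curvature, and the last two enter only in the final lines of the proof.
\begin{itemize}
\item[(A)] If alternative (1) fails, then $M$ has a pluriclosed metric. This is an application of the Hahn--Banach theorem \cite[Theorem 3.3]{Egidi}.
\item[(B)] If an integral cohomology class contains a closed $(1,1)$ current which dominates a Hermitian form, then $M$ is Moishezon \cite{JS}.
\item[(C)] A line bundle $L$ on a Moishezon manifold is ample if $L^k\cdot\Sigma>0$ for every irreducible subvariety $\Sigma$ of every dimension $k>0$ (the Nakai--Moishezon criterion, \cite{Moishezon}, \cite[Theorem 3.11]{Kollar}).
\end{itemize}

\section{Proof of the Theorem}

\subsection{Averaging and reduction}

We identify $TM$ with $T^{1,0}M$ and put $d^cu=-\frac14du\circ J$. Then $\rho=dd^c\log\det h$ represents $\pi c_1(K_M)$. We write a real two-form as $\Omega=\omega+\im\beta$, with $\omega$ of type $(1,1)$ and $\beta$ of type $(2,0)$, and define a Hermitian matrix $g$ by $v^*gv=g(v)=\Omega(v,Jv)$. We say that $\Omega$ is \emph{taming} if $g>0$. In that case, for a vector $v$ and a $(1,0)$ covector $\lambda$, set
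\begin{equation}\label{f:G}
G(v,\lambda)=\max_y\big\{\Omega(v+y,J(v-y))+2\re\lambda(y)\big\}
=|v|_g^2+|\lambda-\iota_v\beta|_g^2 .
\end{equation}
The second equality holds because the bracket equals $|v|^2_g-|y|_g^2+2\re(\lambda-\iota_v\beta)(y)$; the maximizing $y$ satisfies $|y|_g^2\leq G(v,\lambda)$. Thus $G$ is a Hermitian metric on $T\oplus T^*$. It has determinant one in any coordinate frame, and $\Omega$ is a smooth function of $G$.

Fix a pluriclosed metric $\omega_0$. Locally $\omega_0=\delb\alpha+\del\bar\alpha$, so on each of finitely many balls covering $M$ it is the $(1,1)$ part of a fixed closed real form $\Omega_0$. Two such forms differ by the imaginary part of a holomorphic two-form. Call a closed real two-form $\sigma$ on $M$ \emph{admissible} if the local forms $\Omega=\Omega_0+\sigma$ are taming, and set
\[
S=\tr_gh,\qquad W=\tr_{G_0}G,
\]
where $G_0$ is associated to $\Omega_0$. These are global functions, since a change of $\Omega_0$ acts on $G$ and $G_0$ by the same substitution $\lambda\mapsto\lambda-\iota_v\eta$.

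\emph{Until the end of \S\ref{s:ineq}, $\sigma$ is admissible, $W\leq\Lambda$, and $\tau>0$ is small in terms of $\Lambda$.} Since $\det G=\det G_0$, the quantities $G^{\pm1}$, $g^{\pm1}$ and $\Omega$ are bounded. Constants $C_0$ depend only on the fixed data. Constants $c$, $C$ and those implied by $O(\cdot)$ may also depend on $\Lambda$, but not otherwise on $\sigma$.

Take finitely many holomorphic charts $z_j$ and a subordinate partition of unity $\chi_j$. The map
\[
x'\longmapsto\sum_j\chi_j(x)\,(dz_j|_x)^{-1}\big(z_j(x')-z_j(x)\big)\in T_xM
\]
is holomorphic near $x$, with differential the identity. Its inverse $\Phi_x(\zeta)$ is smooth in $(x,\zeta)$ and holomorphic in $\zeta$ near $\{|\zeta|_h\leq r\}$, for a small fixed $r$. Computations at $x$ are made in the coordinates $\zeta$, normalized by $h(x)=I$.

Let $\pr:P\to M$ be the bundle of complex linear maps $A:\C^n\to T_xM$ with $\|A\|<r$, on which $U(n)$ acts from the right. For $w$ in the unit ball $B\subset\C^n$ put $F_w(x,A)=\Phi_x(Aw)$. Brackets $\av{\,\cdot\,}$ denote the mean over $w\in B$, functions of $\zeta$ being evaluated at $\zeta=Aw$. If $u$ is holomorphic then $\av u=u(0)$. If moreover $u$ vanishes to second order, then rotating $w$ by $e^{i\theta}$ shows that $u$ is orthogonal to all real affine functions. For any smooth $u$, integration by parts gives
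\begin{equation}\label{f:parts}
\av{u\,w^k}=\av{(1-|w|^2)\,\del u/\del\bar w^k}.
\end{equation}

Let $\tilde p=(p,\dot A)$ be tangent to $P$ at $(x,A)$, and put $\hat p=dF_w(\tilde p)$. In our coordinates $\Phi_{x'}(\zeta)=x'+\zeta+O(|\zeta|^2)$, and the remainder vanishes for $x'=x$. Hence $\hat p$ is holomorphic in $w$, and for invertible $A$,
\begin{equation}\label{f:lift}
\hat p(\zeta)=p+\dot AA^{-1}\zeta+e_p(\zeta),\qquad |e_p(\zeta)|\leq C_0|p||\zeta|^2,
\end{equation}
where $e_p$ is holomorphic on $|\zeta|\leq r$ and does not depend on $\dot A$. Define
\[
\tO=\av{F_w^*\Omega},\qquad m(x,A)=A^*\av{(1-|w|^2)\,g}A,\qquad Z=\{m=\tau I\}\subset P .
\]

\begin{lemma}\label{l:step}
$Z$ is a smooth principal $U(n)$-bundle over $M$. There is a closed form $\sigma'\in[\sigma]+\tau[\rho]$ such that $\Omega'=\Omega_0+\sigma'$ satisfies
\begin{equation}\label{f:red}
\Omega'(p,q)=\av{\Omega(\hat p,\hat q)}
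\end{equation}
for all lifts $\tilde p,\tilde q$ of $p,q$ tangent to $Z$.
\end{lemma}

\begin{proof}
For a holomorphic two-form $\eta$ the mean value property gives $\av{F_w^*\eta}=\pr^*\eta$. So $\tO-\pr^*\Omega$ is a globally defined closed invariant form on $P$. It pulls back to zero on the zero section, and therefore equals $d\nu$ for an invariant one-form $\nu$.

For a Hermitian matrix $H$ let $X_H=(0,iAH)$ be the corresponding generator of the action, and let $\mu_H=\nu(X_H)$. Then $d\mu_H=\tO(\cdot,X_H)$, and $\mu_H=0$ at $A=0$. If $a$ is any local primitive of $\Omega$, the function $\av{F_w^*a}(X_H)$ has the same two properties on each fibre, so it equals $\mu_H$. Write the pullback of $a$ to $B$ as $2\re(a_jdw^j)$. By \eqref{f:parts},
\[
\mu_H=2\re\av{ia_jH_{jk}w^k}
=\av{(1-|w|^2)\,iH_{jk}(\del_{\bar k}a_j-\del_j\bar a_k)}
=\tfrac12\tr(Hm).
\]

Let $\bar g(A)=(n+1)\av{(1-|w|^2)g}$, which is a weighted mean of $g$. As $\av{ww^*}=I/(n+1)$, the equation $m=\tau I$ reads
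\begin{equation}\label{f:cov}
\av{\zeta\zeta^*}=\tfrac1{n+1}AA^*=\tau\,\bar g(A)^{-1}.
\end{equation}
It has a solution, by Brouwer's theorem for the map $\Xi\mapsto(n+1)\tau\bar g(\Xi^{1/2})^{-1}$ on $\{0\leq\Xi\leq C\tau\}$. For invertible $A$ and $H\neq0$ we have
\[
\frac{d}{dt}\mu_H(Ae^{tH})=\av{g(Ae^{tH}Hw)}>0 .
\]
Also $\|Ae^{tH}\|^2$ is convex in $t$, so a segment of this path with ends in $P$ lies in $P$. By polar decomposition the solution is therefore unique up to $U(n)$. The same inequality at $t=0$ shows that $m$ is a submersion on the fibre there. This proves the first claim.

Finally, $d^c\log\det(A^*hA)$ takes the value $\frac12\tr H$ on $X_H$, and its differential is $\pr^*\rho$. Thus on $Z$ the invariant form $\nu-\tau d^c\log\det(A^*hA)$ annihilates the orbits, and equals $\pr^*b$ for a one-form $b$ on $M$. With $\sigma'=\sigma+\tau\rho+db$ we get $\tO=\pr^*\Omega'$ on $Z$, which is \eqref{f:red}.
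\end{proof}

From now on $(x,A)\in Z$. By \eqref{f:cov}, on the ellipsoid $AB$,
\begin{equation}\label{f:size}
|\zeta|^2\leq C_0\tau\max_MS,\qquad \|A^{-1}\|^2\leq C/\tau .
\end{equation}
For a lift tangent to $Z$, the linear term in \eqref{f:lift} can be changed by any element of $\mathfrak k=A\,\mathfrak u(n)A^{-1}$. Since $\mathfrak k+i\mathfrak k=\mathfrak{gl}(n,\C)$, \emph{the lifts of any $p,q$ can be chosen so that $\hat p-J\hat q$ has a prescribed linear term.}

\subsection{Evolution inequalities}\label{s:ineq}

Primed quantities are associated to $\Omega'$. Inside a mean they are evaluated at the centre $x$, and so are constant. Once $G'$ is known to exist, we measure oscillation in the coordinate frame by
\[
\delta=\delta(x)=\big(\tau+\av{|G-G'|^2}\big)^{1/2}.
\]

\begin{lemma}\label{l:mean}
The form $\sigma'$ is admissible, and $G'^{\pm1}$ are bounded. For every holomorphic section $s$ of $T\oplus T^*$ over $|\zeta|\leq r$,
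\[
G'(s(0))\leq\av{G(s)}+C\tau\delta\sup|s|^2 .
\]
\end{lemma}

\begin{proof}
Let $s=(V,\lambda)$, $v=V(0)$ and $y\in T_xM$. Lift $p=v+y$ and $q=J(v-y)$ to $Z$, and put $\hat v=\frac12(\hat p-J\hat q)$ and $\hat y=\frac12(\hat p+J\hat q)$. These are holomorphic fields with values $v$ and $y$ at the centre. Choose the lifts so that $\hat v$ and $V$ have the same linear term. Then $e=\hat v-V$ vanishes to second order, and $|e|\leq C\tau(\sup|s|+|y|)$ on the ellipsoid. By \eqref{f:red}, the mean value property of $\lambda(\hat y)$, and \eqref{f:G},
\begin{equation}\label{f:key}
\begin{split}
\Omega'(v+y,J(v-y))+2\re\lambda(y)
&=\av{\Omega(\hat v+\hat y,J(\hat v-\hat y))+2\re\lambda(\hat y)}\\
&\leq\av{G(s+e)} .
\end{split}
\end{equation}
The right side is at most $C\sup|s|^2+C\tau^2|y|^2$. Taking $V=0$ and $\lambda$ a small constant multiple of $y^*$ gives $g'\geq c$, so $\sigma'$ is admissible. Now take the $y$ which attains the maximum defining $G'(s(0))$. As $|y|^2\leq CG'(s(0))$, we obtain $G'\leq C$ and $|y|\leq C\sup|s|$. Since $\det G'=1$, the inverse of $G'$ is bounded too.

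It remains to expand $G(s+e)$, say for $\sup|s|=1$. The term $G(e)$ is $O(\tau^2)$. In the cross term, replacing $G$ by $G'$ and $s$ by $s(0)$ changes the mean by $O(\tau\delta)$. What is left has mean zero, because $\av e=0$.
\end{proof}

\begin{lemma}\label{l:trace}
At each point of $M$,
\begin{align}
W'&\leq\big(1+C_0\tau\max_MS\big)\av W+2\tau-c\,\delta^2,\label{f:W}\\
S'&\leq\av S-\kappa\tau(S')^2+C\tau\delta.\label{f:S}
\end{align}
\end{lemma}

\begin{proof}
Choose a holomorphic frame of $T\oplus T^*$ in which $G_0$ has matrix $I+O(|\zeta|^2)$. This choice depends only on the fixed data. Let $\Gamma,\Gamma'$ be the matrices of $G,G'$ in this frame. Then $\det\Gamma'=1$, $\det\Gamma=1+O(\tau)$, and $\tr\Gamma\leq(1+C_0|\zeta|^2)W$. By Lemma \ref{l:mean},
\[
D:=\av\Gamma-\Gamma'+C\tau\delta I\geq0 .
\]
Strict concavity of $\log\det$ gives $c|\Gamma-\Gamma'|^2\leq\tr\big(\Gamma'^{-1}(\Gamma-\Gamma')\big)-\log\det\Gamma$. Taking means, and using that the frame varies by $O(\sqrt\tau)$ on the ellipsoid, we find $\delta^2\leq C(\tr D+\tau)$. Therefore
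\[
W'=\tr\Gamma'=\av{\tr\Gamma}-\tr D+C\tau\delta\leq\av{\tr\Gamma}+\tau-c\delta^2+C\tau\delta .
\]
Since $C\tau\delta\leq\frac c2\delta^2+\tau$ for small $\tau$, this and \eqref{f:size} give \eqref{f:W}.

Next choose a normal holomorphic frame of $T$, equal to the coordinate frame at $x$, in which $h$ has matrix $I-(R_{j\bar ka\bar b}\zeta^j\bar\zeta^k)+O(|\zeta|^3)$. Its dual frame $\lambda^a$ satisfies
\[
\sum_a|\lambda^a|_g^2=S+R_{j\bar ka\bar b}\,\zeta^j\bar\zeta^k\,g^{a\bar b}+O(\tau^{3/2}).
\]
Replacing $g^{a\bar b}$ by $g'^{a\bar b}$ changes the mean by $O(\tau\delta)$, and $\av{\zeta^j\bar\zeta^k}=\tau g'^{j\bar k}+O(\tau\delta)$ by \eqref{f:cov}. Lemma \ref{l:mean} for the sections $(0,\lambda^a)$ now gives
\[
S'\leq\av S+\tau R_{j\bar ka\bar b}\,g'^{j\bar k}g'^{a\bar b}+C\tau\delta ,
\]
and \eqref{f:S} follows from \eqref{f:curv}.
\end{proof}

The last inequality is needed only for ampleness.

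\begin{lemma}\label{l:gamma}
Suppose that $\Omega_0$ is a single closed form on $M$. Let $\gamma$ be a real one-form such that $\Omega-d\gamma$ has type $(1,1)$ and $|\gamma|_g^2\leq\Lambda$. Then there is a real one-form $\gamma'$ such that $\Omega'-d\gamma'$ has type $(1,1)$ and
\begin{equation}\label{f:gamma}
|\gamma'|_{g'}^2\leq\av{|\gamma|_g^2}+C\tau\delta .
\end{equation}
\end{lemma}

\begin{proof}
In a chart write $\Omega=d\gamma+dd^c\varphi$, and let $\ell=\log|\det A|^2$. As in Lemma \ref{l:step}, the restrictions to $Z$ of
\[
\av{F_w^*(\gamma+d^c\varphi)}-\tau d^c\ell\qquad\text{and}\qquad\av{F_w^*\varphi}-\tau\ell
\]
descend to a primitive $a'$ of $\Omega'$ and a function $\varphi'$. Put $\gamma'=a'-d^c\varphi'$, so that $\Omega'-d\gamma'=dd^c\varphi'$. Given $y\in T_xM$, choose lifts $\tilde p$ of $y$ and $\tilde q$ of $Jy$, tangent to $Z$, with $\tilde q=J\tilde p$. Then $\hat p=Y+e_y$ and $\hat q=JY+e_{Jy}$, where $Y$ is an affine field. Computing $a'(y)$ with $\tilde p$ and $d\varphi'(Jy)$ with $\tilde q$, the terms in $\ell$ cancel, and
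\begin{equation}\label{f:gammaprime}
\gamma'(y)=\av{\gamma(Y+e_y)+\tfrac14d\varphi(e)},\qquad e=\hat q-J\hat p=e_{Jy}-Je_y .
\end{equation}
The mean of $d\varphi(e)$ vanishes when $\varphi$ is pluriharmonic. So $\gamma'$ depends neither on $\varphi$ nor on the chart, and is globally defined.

By \eqref{f:red}, $g'(y)=\av{\Omega(Y+e_y,JY+e_{Jy})}$. This gives first $\av{|Y|^2}\leq C|y|^2$, so that $|Y|\leq C|y|$ on the ellipsoid. The cross terms have mean zero if $\Omega$ is replaced by $\Omega'$, and hence
\begin{equation}\label{f:gY}
g'(y)=\av{g(Y)}+O(\tau\delta|y|^2).
\end{equation}

Write $e^j=\zeta^le^j_l$, with $e^j_l$ holomorphic and vanishing at $0$. By \eqref{f:parts},
\[
\av{d\varphi(e)}=2\re\av{\psi^{j\bar k}\del_j\del_{\bar k}\varphi},\qquad
\psi^{j\bar k}=(1-|w|^2)(AA^*)_{lk}\,e^j_l .
\]
The tensor $\psi$ has mean zero and vanishes on the boundary of the ellipsoid. By \eqref{f:size}, $|\psi|\leq C\tau^{3/2}|y|$ and $|\nabla\psi|\leq C\tau|y|$. Let $\gamma_1$ be any one-form with real affine coefficients, so that $\av{\gamma_1(e_y)}=0$ and $d\gamma_1$ is constant. Substitute $dd^c\varphi=\Omega-d\gamma_1-d(\gamma-\gamma_1)$ above, and integrate the last term by parts. Then \eqref{f:gammaprime} becomes
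\begin{equation}\label{f:gammaY}
|\gamma'(y)-\av{\gamma(Y)}|\leq C\tau|y|\big(\sqrt\tau+\av{|\gamma-\gamma_1|}\big).
\end{equation}
With $\gamma_1=0$ this shows that $\gamma'$ is bounded. Now let $y$ be the vector $g'$-dual to $\gamma'$. Viewing $g,g'$ as real inner products, take $\gamma_1=g'(Y,\cdot)$ and put $\theta=\gamma-g(Y,\cdot)$. Then $\av{|\gamma-\gamma_1|}\leq\av{|\theta|}+C\delta$ and $2\gamma(Y)-g(Y)=|\gamma|_g^2-|\theta|_g^2$. So \eqref{f:gY} and \eqref{f:gammaY} give
\[
|\gamma'|^2_{g'}=2\gamma'(y)-g'(y)\leq\av{|\gamma|_g^2-|\theta|_g^2+C\tau|\theta|}+C\tau\delta .
\]
As $C\tau|\theta|-|\theta|_g^2=C\tau|\theta|-g^{-1}(\theta,\theta)$ is bounded above by a constant times $\tau^2$, this proves \eqref{f:gamma}.
\end{proof}

\subsection{Proofs}

\begin{prop}\label{p:iterate}
For every $T>0$ there is an admissible $\sigma\in T[\rho]$ with $g\geq\kappa Th$. If $\Omega_0$ is global and $\Omega_0-d\gamma_0$ has type $(1,1)$, one can also find $\gamma$ such that $\Omega-d\gamma$ has type $(1,1)$ and $|\gamma|_g^2\leq1+\max|\gamma_0|_{g_0}^2$.
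\end{prop}

\begin{proof}
Let $S_*=\max\tr_{g_0}h$. Fix $\Lambda\geq(2n+2T)e^{C_0(S_*+1)T}$, with $C_0$ as in \eqref{f:W}; in the second case require also $\Lambda\geq1+\max|\gamma_0|^2_{g_0}$. Put $\tau=T/N$ with $N$ large, and define $\sigma_0=0$, $\sigma_{k+1}=\sigma_k'$ and $\gamma_{k+1}=\gamma_k'$. We show by induction on $k\leq N$ that
\[
W_k\leq\Lambda,\qquad S_k\leq S_*+1,\qquad|\gamma_k|^2_{g_k}\leq1+\max|\gamma_0|^2_{g_0},
\]
so that the lemmas apply at every step. Constants may now depend on $T$, but not on $N$.

Suppose these bounds hold up to step $k$. Since $W_0=2n$, iterating \eqref{f:W} gives $W_{k+1}\leq\Lambda$. Next add $\sqrt\tau$ times \eqref{f:W} to \eqref{f:S}. The oscillation drops out, because $C\tau\delta-c\sqrt\tau\,\delta^2=O(\tau^{3/2})$ from above. Evaluating at a maximum point, we find that $u_k=\max(S_k+\sqrt\tau\,W_k)$ satisfies
\[
u_{k+1}+\kappa\tau u_{k+1}^2\leq u_k+C\tau^{3/2}.
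\]
The sequence $\bar u_k=(S_*^{-1}+\kappa k\tau)^{-1}$ satisfies $\bar u_{k+1}+\kappa\tau\bar u_{k+1}^2=\bar u_k+O(\tau^2)$. Hence $(u_k-\bar u_k)_+$ grows by at most $C\tau^{3/2}$ at each step. There are at most $T/\tau$ steps, so
\[
S_{k+1}\leq\bar u_{k+1}+C\sqrt\tau .
\]
In the same way \eqref{f:gamma} shows that $\max(|\gamma_k|_{g_k}^2+\sqrt\tau\,W_k)$ grows by at most $C\tau^{3/2}$ at each step. For $N$ large this closes the induction.

Take $\sigma=\sigma_N$. If $\kappa>0$ then $\bar u_N<1/(\kappa T)$, so $S_N\leq1/(\kappa T)$ for $N$ large, and $g_N\geq\kappa Th$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
On a surface, a current as in (1) would be $dd^cu$ for a plurisubharmonic function $u$ on $M$. Such a function is constant, so (1) fails when $n=2$. In any dimension, assume that (1) fails, and let $\omega_0$ be the pluriclosed metric given by (A). For a curve $\Sigma$ and $\sigma$ as in Proposition \ref{p:iterate},
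\[
0<\int_\Sigma(\omega_0+\sigma)=\int_\Sigma\omega_0+\pi T\,K_M\cdot\Sigma .
\]
Letting $T\to\infty$ gives $K_M\cdot\Sigma\geq0$.

Now let $\kappa>0$. Once $\kappa Th>g_0$, the form $\sigma$ is itself taming. So $[\rho]$ contains a taming form $\rho+d\gamma_0$. We start again with this form as $\Omega_0$; its $(1,1)$ part is pluriclosed. On any complex $k$-plane, the segment from $\Omega_0$ to its $(1,1)$ part consists of taming, hence nondegenerate, forms. Therefore
\begin{equation}\label{f:pos}
\Omega_0^k>0\quad\text{on every complex $k$-plane.}
\end{equation}

Apply Proposition \ref{p:iterate} for $T\geq1$, and divide by $1+T$. We obtain closed forms $\Omega_T\in[\rho]$ and one-forms $\gamma_T$ with
\[
\Omega_T=\omega_T+2\re(d\gamma_T)^{2,0},\qquad g_T\geq\tfrac\kappa2h,\qquad|\gamma_T|_{g_T}^2\leq C/T,
\]
where $C$ is now independent of $T$. Let $I_T=\int_M\tr_hg_T\,dV_h$, so that $\|\gamma_T\|^2_{L^2(h)}\leq CI_T/T$. By \eqref{f:pos} with $k=n-1$, and integration by parts,
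\[
cI_T\leq\int_M\omega_T\wedge\Omega_0^{n-1}
=\int_M\Omega_0^n-2\re\int_M(d\gamma_T)^{2,0}\wedge\Omega_0^{n-1}\leq C+C\sqrt{I_T}.
\]
Thus $I_T$ is bounded and $\gamma_T\to0$ in $L^2$. A subsequence of $\Omega_T$ therefore converges weakly to a closed $(1,1)$ current in $\pi c_1(K_M)$ which dominates $\frac\kappa2h$. By (B), $M$ is Moishezon. By \eqref{f:pos}, $K_M^k\cdot\Sigma=\pi^{-k}\int_\Sigma\Omega_0^k>0$ for every irreducible subvariety $\Sigma$ of dimension $k>0$. So $K_M$ is ample by (C), and $M$ is projective, hence K\"ahler.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL}
{\sc Arezzo, C., Della Vedova, A., and La Nave, G.}
Geometric flows and K\"ahler reduction. arXiv:1304.5728.

\bibitem{Chiose}
{\sc Chiose, I.}
Obstructions to the existence of K\"ahler structures on compact complex manifolds.
{\em Proc. Amer. Math. Soc. 142} (2014), 3561--3568.

\bibitem{Demailly}
{\sc Demailly, J.-P.}
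Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection.
In {\em Contributions to complex analysis and analytic geometry}, Vieweg, 1994, 105--126.

\bibitem{DP}
{\sc Demailly, J.-P., and P\u aun, M.}
Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold.
{\em Ann. of Math. (2) 159} (2004), 1247--1274.

\bibitem{DH}
{\sc Duistermaat, J.~J., and Heckman, G.~J.}
On the variation in the cohomology of the symplectic form of the reduced phase space.
{\em Invent. Math. 69} (1982), 259--268.

\bibitem{Egidi}
{\sc Egidi, N.}
Special metrics on compact complex manifolds.
{\em Differential Geom. Appl. 14} (2001), 217--234.

\bibitem{GFJS}
{\sc Garcia-Fernandez, M., Jordan, J., and Streets, J.}
Non-K\"ahler Calabi--Yau geometry and pluriclosed flow. arXiv:2106.13716.

\bibitem{JS}
{\sc Ji, S., and Shiffman, B.}
Properties of compact complex manifolds carrying closed positive currents.
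{\em J. Geom. Anal. 3} (1993), 37--61.

\bibitem{Kiselman}
{\sc Kiselman, C.~O.}
The partial Legendre transformation for plurisubharmonic functions.
{\em Invent. Math. 49} (1978), 137--148.

\bibitem{Kollar}
{\sc Koll\'ar, J.}
Projectivity of complete moduli.
{\em J. Differential Geom. 32} (1990), 235--268.

\bibitem{LS}
{\sc Lee, M.-C., and Streets, J.}
Complex manifolds with negative curvature operator. arXiv:1903.12645.

\bibitem{LSWZ}
{\sc Li, Y., Sun, H., Wang, Z., and Zhou, X.}
Disc functionals and rational curves. arXiv:2611.30833.

\bibitem{Moishezon}
{\sc Moishezon, B.~G.}
On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions I, II, III.
{\em Amer. Math. Soc. Transl. (2) 63} (1967), 51--177.

\bibitem{OpenAI}
{\sc OpenAI.}
Canonical ampleness of compact hyperbolic K\"ahler manifolds.
Preprint, September 2026, github.com/openai/math.

\bibitem{QT1}
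{\sc Qin, X., and Tian, Y.}
Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples. arXiv:2609.25762.

\bibitem{QT2}
{\sc Qin, X., and Tian, Y.}
Brody hyperbolicity, canonical ampleness, and subvarieties of general type. arXiv:2611.41453.

\bibitem{Streets}
{\sc Streets, J.}
Pluriclosed flow, Born--Infeld geometry, and rigidity results for generalized K\"ahler manifolds.
{\em Comm. Partial Differential Equations 41} (2016), 318--374.

\bibitem{ST}
{\sc Streets, J., and Tian, G.}
A parabolic flow of pluriclosed metrics.
{\em Int. Math. Res. Not. IMRN} (2010), 3101--3133.

\bibitem{Tang}
{\sc Tang, K.}
Hermitian manifolds with nonpositive holomorphic sectional curvature. arXiv:2607.23246.

\bibitem{TW}
{\sc Tolman, S., and Watts, J.}
Tame circle actions. arXiv:1510.01721.

\bibitem{TY}
{\sc Tosatti, V., and Yang, X.}
An extension of a theorem of Wu--Yau.
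{\em J. Differential Geom. 107} (2017), 573--579.

\bibitem{Wan}
{\sc Wan, X.}
Positivity of the canonical bundle and Hermitian metrics with quasi-negative holomorphic sectional curvature. arXiv:2610.08111.

\bibitem{WY}
{\sc Wu, D., and Yau, S.-T.}
Negative holomorphic curvature and positive canonical bundle.
{\em Invent. Math. 204} (2016), 595--604.

\bibitem{YZ}
{\sc Yang, X., and Zheng, F.}
On real bisectional curvature for Hermitian manifolds.
{\em Trans. Amer. Math. Soc. 371} (2019), 2703--2718.

\end{thebibliography}

\end{document}
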